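\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Gaussian decay rates of harmonic oscillators]{On Gaussian decay rates of harmonic oscillators: a short proof in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kulikov, Oliveira and Ramos on the Gaussian decay of the quantum harmonic oscillator. The only tools are Mehler's formula and one application of the Phragm\'en--Lindel\"of principle, made to the solution itself at a fixed time.

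The argument needs no exceptional times. It therefore proves Vemuri's conjecture in every dimension, and it gives the optimal rate of decay at each time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical Background}
Uncertainty principles limit how fast a function and its Fourier transform
\[
\F f(\xi)=\widehat f(\xi)=\int_{\R^n}e^{-2\pi i x\cdot\xi}f(x)\,dx
\]
can both decay. To measure Gaussian decay, let $E^\infty_a(n)$, for $a>0$, be the space of $f\in L^2(\R^n)$ for which
\[
[f]_a:=\max\big\{\|e^{\pi a|x|^2}f\|_{L^\infty},\ \|e^{\pi a|\xi|^2}\widehat f\,\|_{L^\infty}\big\}<\infty .
\]
By Hardy's theorem \cite{Hardy} (see \cite{SST} for $n\ge2$), this space is trivial for $a>1$ and is spanned by $e^{-\pi|x|^2}$ for $a=1$. For $a<1$ it contains all Hermite functions.

Vemuri \cite{Vemuri} asked how much of this decay survives under the harmonic oscillator. Let $\Phi$ be the solution of
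\begin{equation}\label{eq:oscillator}
i\partial_t\Phi=(-\Delta+4\pi^2|x|^2)\Phi,\qquad \Phi(\cdot,0)=f .
\end{equation}
For $n=1$ and $f\in E^\infty_{\tanh(2\alpha)}(1)$, he bounded the Hermite coefficients of $f$ and deduced that $\Phi(\cdot,t)\in E^\infty_b(1)$ for all $b<\tanh(\alpha)$. He conjectured that $b=\tanh(\alpha)$ is also allowed. The main theorem of \cite{KOR} confirms this, in any dimension, outside a discrete set of times.\footnote{Our weight $e^{\pi a|x|^2}$ is the one used in the proof in \cite{KOR} and in \cite{RR,Chaurasia}, although the definition displayed in the arXiv version of \cite{KOR} has an extra factor $2$ in the exponent. These papers also vary in the direction of time, which does not affect our statements.}

\begin{theorem*}[Kulikov--Oliveira--Ramos]
If $\alpha>0$, $f\in E^\infty_{\tanh(2\alpha)}(n)$ and $t\notin\frac1{16}+\frac18\Z$, then $\Phi(\cdot,t)\in E^\infty_{\tanh(\alpha)}(n)$.
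\end{theorem*}

Their proof transforms \eqref{eq:oscillator} into the free Schr\"odinger equation and applies the sharp weighted $L^2$ estimate of Escauriaza, Kenig, Ponce and Vega \cite{EKPV}; see \cite{CF} for related $L^2$ results. It then returns to pointwise bounds through a Kolmogorov--Landau inequality. An $\epsilon$ is lost in the exponent along the way, which is why some times are excluded.

Radchenko and Ramos \cite{RR} later covered all times for $n=1$, by combining Vemuri's coefficient bound with the Plancherel--Rotach asymptotics. Chaurasia \cite{Chaurasia} extended both arguments to the case where $f$ and $\widehat f$ decay at different rates, again with exceptional times when $n\ge2$. A Hermite approach in higher dimensions, which yields a smaller exponent, is developed in \cite{ACM}.

\subsection{Main results}
We prove the following stronger statement by a direct argument.

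\begin{theorem}\label{thm:main}
Let $n\ge1$, $0<a<1$ and $f\in E^\infty_a(n)$. Then for every $t\in\R$,
\[
\Phi(\cdot,t)\in E^\infty_{b_a(t)}(n),\qquad\text{where}\quad b_a(t)=\frac{a}{1+\sqrt{1-a^2}\,|\sin 8\pi t|}.
\]
Moreover, for $t\notin\frac18\Z$,
\begin{equation}\label{eq:main}
[\Phi(\cdot,t)]_{b_a(t)}\le\Big(\frac{2}{a|\sin8\pi t|}\Big)^{n/2}[f]_a .
\end{equation}
\end{theorem}

For $a=\tanh(2\alpha)$ we have
\[
b_a(t)=\frac{\sinh(2\alpha)}{\cosh(2\alpha)+|\sin8\pi t|}\ \ge\ \frac{\sinh(2\alpha)}{\cosh(2\alpha)+1}=\tanh(\alpha),
\]
with equality exactly when $t\in\frac1{16}+\frac18\Z$. This gives the theorem of Kulikov, Oliveira and Ramos, with the excluded times now included.

\begin{corollary}[Vemuri's conjecture]\label{cor:vemuri}
If $n\ge 1$, $\alpha>0$ and $f\in E^\infty_{\tanh(2\alpha)}(n)$, then $\Phi(\cdot,t)\in E^\infty_{\tanh(\alpha)}(n)$ for all $t\in\R$.
\end{corollary}

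The function $b_a$ is the time-dependent rate predicted in \cite[Conjecture 3.4]{KOR}; see Remark \ref{rem:conjecture}. We have not found that conjecture, or the excluded times for $n\ge2$, settled in the literature.

The idea of the proof is to fix $t$ and extend $\Phi(\cdot,t)$, along a line through the origin, to an entire function. The decay of $f$ bounds this function on a ray above the positive axis, and the decay of $\widehat f$ bounds it on a ray below. The angle between the rays is acute, so the Phragm\'en--Lindel\"of principle carries the bounds to the axis without loss.

The ingredients have clear precedents. Bounding an entire extension by a Gaussian integral is the first step of Hardy's argument. The closest earlier work is \cite[Theorem 2.1]{Vemuri}: there Vemuri multiplies the Bargmann transform of $f$ by a complex Gaussian and applies the Phragm\'en--Lindel\"of principle in a sector of the same opening as ours, using one hypothesis on each side. Restriction to complex lines in real directions is used for the Bargmann transform in \cite{ACM}, and is close to the Radon transform reduction of \cite{SST}. Our contribution is to apply Vemuri's device to $\Phi(\cdot,t)$ in place of the Bargmann transform. Its output is then already the pointwise bound we want, so no Hermite series has to be summed and no $L^2$ estimate is needed.

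We add two complements, which play no role in the proof of Theorem \ref{thm:main}. The first rests on Vemuri's example, and the second is due to \cite{RR} when $n=1$.

\begin{theorem}\label{thm:complements}
Let $a=\tanh(2\alpha)$ with $\alpha>0$.
\begin{enumerate}
\item There is no $t$ at which $b_a(t)$ can be replaced by a larger number in Theorem \ref{thm:main}.
\item There is $C=C(\alpha,n)$ such that $[\Phi(\cdot,t)]_{\tanh(\alpha)}\le C[f]_a$ for all $t\in\R$ and all $f\in E^\infty_a(n)$.
\end{enumerate}
\end{theorem}

The paper is organised in three further sections.
\begin{itemize}
\item \textbf{Section 2} recalls Mehler's formula and proves two classical lemmas.
\item \textbf{Section 3} contains the proof of Theorem \ref{thm:main}.
\item \textbf{Section 4} contains the proof of Theorem \ref{thm:complements}.
\end{itemize}

\section{Main Lemmas}

Let $h_k$, $k\in\N_0^n$, be the Hermite basis of $L^2(\R^n)$, so that $(-\Delta+4\pi^2|x|^2)h_k=2\pi(2|k|+n)h_k$ and $\F h_k=(-i)^{|k|}h_k$. The fractional Fourier transforms are the unitary operators given by $\F_\beta h_k=e^{-i|k|\beta}h_k$. Thus
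\begin{equation}\label{eq:group}
\F_\beta\F_{\beta'}=\F_{\beta+\beta'},\qquad \F_{\pi/2}=\F,\qquad \Phi(\cdot,t)=e^{-2\pi int}\F_{4\pi t}f .
\end{equation}
Mehler's formula (see, for instance, \cite{Namias}) states that, for $\beta\notin\pi\Z$ and $f\in L^1\cap L^2$,
\begin{equation}\label{eq:mehler}
\F_\beta f(x)=\frac{\gamma_\beta}{|\sin\beta|^{n/2}}\int_{\R^n}\exp\Big(i\pi(|x|^2+|y|^2)\cot\beta-\frac{2\pi i\,x\cdot y}{\sin\beta}\Big)f(y)\,dy,
\end{equation}
where $\gamma_\beta$ is a constant of modulus one. One can verify it on the generating function $e^{-\pi|y|^2+4\pi w\cdot y-2\pi w\cdot w}$ of the Hermite basis, on which both sides act by $w\mapsto e^{-i\beta}w$. We always take the continuous representative of $\F_\beta f$ given by \eqref{eq:mehler}.

\begin{lemma}\label{lem:extension}
Let $a>0$ and $|f(y)|\le Me^{-\pi a|y|^2}$. Let $\beta\notin\pi\Z$, and let $\omega\in\R^n$ be a unit vector. Then $r\mapsto\F_\beta f(r\omega)$ extends from $\R$ to an entire function $g$, and
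\[
|g(u+iv)|\le\frac{M}{(a|\sin\beta|)^{n/2}}\exp\Big(\frac{\pi v^2}{a\sin^2\beta}-2\pi uv\cot\beta\Big)\qquad(u,v\in\R).
\]
\end{lemma}

\begin{proof}
In \eqref{eq:mehler}, replace $|x|^2$ by $z^2$ and $x\cdot y$ by $z\,\omega\cdot y$, where $z=u+iv$. The integral converges locally uniformly in $z$, so it defines an entire function $g$. Taking absolute values,
\[
|g(z)|\le\frac{M\,e^{-2\pi uv\cot\beta}}{|\sin\beta|^{n/2}}\int_{\R^n}\exp\Big(-\pi a|y|^2+\frac{2\pi v\,\omega\cdot y}{\sin\beta}\Big)dy .
\]
The last integral equals $a^{-n/2}\exp\big(\pi v^2/(a\sin^2\beta)\big)$.
\end{proof}

The second lemma is the textbook Phragm\'en--Lindel\"of principle \cite[\S5.61]{Titchmarsh}.

\begin{lemma}\label{lem:PL}
Let $S$ be a closed sector with vertex $0$ and opening $\theta<\pi/2$. Let $F$ be entire, with $|F(z)|\le Ce^{C|z|^2}$ for some $C$. If $|F|\le K$ on $\partial S$, then $|F|\le K$ on $S$.
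\end{lemma}

\begin{proof}
After a rotation, $S=\{|\arg z|\le\theta/2\}$. Fix $2<\rho<\pi/\theta$. On $S$ we have $\re z^\rho\ge|z|^\rho\cos(\rho\theta/2)$, and this cosine is positive. So for $\epsilon>0$ the function $F(z)e^{-\epsilon z^\rho}$ tends to $0$ at infinity in $S$ and has modulus at most $K$ on $\partial S$. Apply the maximum principle and let $\epsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $a=\sin\theta$ with $0<\theta<\pi/2$, and put $q=\cos\theta=\sqrt{1-a^2}$.

\medskip
\noindent\textit{Step 1. Reduction to a quarter period.}
Write $4\pi t=\beta+k\pi/2$ with $k\in\Z$ and $0\le\beta<\pi/2$, so that $|\sin8\pi t|=\sin2\beta$. By \eqref{eq:group}, $\Phi(\cdot,t)$ and its Fourier transform are unimodular multiples of $\F_\beta(\F^kf)$ and $\F_\beta(\F^{k+1}f)$. Since $\F$ preserves the norm $[\,\cdot\,]_a$, the case $\beta=0$ is trivial. For $0<\beta<\pi/2$, set
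\[
c=\cos\beta,\qquad s=\sin\beta,\qquad \kappa=\cos2\beta,\qquad\sigma=\sin2\beta .
\]
It then suffices to show that every $f\in E^\infty_a(n)$ satisfies
\begin{equation}\label{eq:goal}
|\F_\beta f(x)|\le K\exp\Big(-\frac{\pi a|x|^2}{1+q\sigma}\Big),\qquad K=\frac{[f]_a}{(asc)^{n/2}} .
\end{equation}

\medskip
\noindent\textit{Step 2. Bounds on two rays.}
Fix a unit vector $\omega$, and let $g$ be the entire extension of $r\mapsto\F_\beta f(r\omega)$. Since $\F_\beta f=\F_{\beta-\pi/2}\widehat f$, Lemma \ref{lem:extension} applies both to $(f,\beta)$ and to $(\widehat f,\beta-\pi/2)$. The two extensions agree on $\R$, hence everywhere, so
\begin{align}
|g(u+iv)|&\le K\exp\Big(\frac{\pi v^2}{as^2}-\frac{2\pi c\,uv}{s}\Big),\label{eq:first}\\
|g(u+iv)|&\le K\exp\Big(\frac{\pi v^2}{ac^2}+\frac{2\pi s\,uv}{c}\Big).\label{eq:second}
\end{align}
Consider the points
\[
z_+=c+se^{i\theta}=(c+qs)+ias,\qquad z_-=s+ce^{-i\theta}=(s+qc)-iac .
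\]
They lie in the first and fourth quadrants respectively, and $z_+=e^{i\theta}z_-$. So the rays through them bound a sector $S$ of opening $\theta$ which contains $[0,\infty)$.

For $r\ge0$, the exponent in \eqref{eq:first} at $rz_+$ is $\pi r^2\big(a-2ac(c+qs)\big)$, and the exponent in \eqref{eq:second} at $rz_-$ is $\pi r^2\big(a-2as(s+qc)\big)$. As $2c^2-1=1-2s^2=\kappa$ and $2sc=\sigma$, this says
\begin{equation}\label{eq:rays}
|g(rz_\pm)|\le Ke^{-\pi r^2(aq\sigma\pm a\kappa)} .
\end{equation}

\medskip
\noindent\textit{Step 3. Conclusion.}
Let
\[
\lambda=\frac{a-iq\kappa}{1+q\sigma}.
\]
We have $z_+z_-=\sigma+q-ia\kappa$. Using $a^2+q^2=\kappa^2+\sigma^2=1$, we get
\[
\lambda z_+z_-=\frac{a\sigma+aq(1-\kappa^2)-i\kappa(a^2+q^2+q\sigma)}{1+q\sigma}=a\sigma-i\kappa .
\]
Since $z_\pm^2=e^{\pm i\theta}z_+z_-$, it follows that
\[
\re(\lambda z_\pm^2)=\re\big((q\pm ia)(a\sigma-i\kappa)\big)=aq\sigma\pm a\kappa .
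\]
By \eqref{eq:rays}, the entire function $F(z)=e^{\pi\lambda z^2}g(z)$ therefore satisfies $|F|\le K$ on $\partial S$. By \eqref{eq:first}, it also satisfies $|F(z)|\le Ce^{C|z|^2}$ for some $C$. Lemma \ref{lem:PL} gives $|F|\le K$ on $S$, and in particular
\[
|\F_\beta f(r\omega)|=|g(r)|\le Ke^{-\pi r^2\re\lambda}\qquad(r\ge0).
\]
As $\re\lambda=a/(1+q\sigma)$ and $K$ does not depend on $\omega$, this is \eqref{eq:goal}.
\end{proof}

\begin{remark}
The choices above come from the Gaussian $f(x)=e^{-\pi(a-iq)|x|^2}$, for which $g$ is a constant multiple of $e^{-\pi\lambda z^2}$. For this $f$ and $z=rz_+$, the phase of the integrand in \eqref{eq:mehler} is stationary at the point $y=r\omega$ where its modulus is largest. Taking absolute values in Lemma \ref{lem:extension} then costs only a constant factor. The ray through $z_-$ plays the same role for $\widehat f$.
\end{remark}

\begin{remark}\label{rem:conjecture}
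With $R=\tanh(\alpha)$, the rate in \cite[Conjecture 3.4]{KOR} has the form
\[
\frac{2R(1+T^2)}{(1+T)^2+R^2(1-T)^2}.
\]
The change of variables from which it is derived gives $T=|\tan4\pi t|$, and we read the conjecture with this value. (The statement in the arXiv version has $T=-4\pi\tan4\pi t$, which we take to be a misprint.) Then $2T/(1+T^2)=|\sin8\pi t|$, while $a=2R/(1+R^2)$ and $q=(1-R^2)/(1+R^2)$. So the rate equals $b_a(t)$, and Theorem \ref{thm:main} proves the conjecture.
\end{remark}

\section{On sharpness and uniformity in time}

\begin{proof}[Proof of Theorem \ref{thm:complements}]
As before, let $q=\sqrt{1-a^2}$.

\medskip
\noindent\textit{Proof of Part (1).}
Following \cite{Vemuri}, take $\G_\pm(x)=e^{-\pi(a\pm iq)|x|^2}$. Evaluating the Gaussian integral in \eqref{eq:mehler}, and using $|(a\pm iq)\sin\beta-i\cos\beta|^2=1\mp q\sin2\beta$, we find
\[
|\F_\beta\G_\pm(x)|=(1\mp q\sin2\beta)^{-n/4}\exp\Big(-\frac{\pi a|x|^2}{1\mp q\sin2\beta}\Big).
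\]
This holds trivially for $\beta\in\pi\Z$ as well. The values $\beta=0$ and $\beta=\pi/2$ show that $\G_\pm\in E^\infty_a(n)$. For $\beta=4\pi t$, one of the two signs gives exactly the rate $b_a(t)$.

\medskip
\noindent\textit{Proof of Part (2).}
Recall that $\tanh(\alpha)=a/(1+q)$. Choose $0<\delta<1/48$ with $(1+24\pi\delta)^2\le1+q$. If the distance from $t$ to $\frac18\Z$ is at least $\delta$, the claim follows from \eqref{eq:main}.

Otherwise $|t-k/8|<\delta$ for some $k\in\Z$, and we restart the evolution at $t_0=k/8-2\delta$. Put $a'=b_a(2\delta)\in(0,1)$. By \eqref{eq:main}, $[\Phi(\cdot,t_0)]_{a'}\le C[f]_a$ with $C$ independent of $k$. Now apply \eqref{eq:main} to the datum $\Phi(\cdot,t_0)\in E^\infty_{a'}(n)$ at the time $t-t_0\in(\delta,3\delta)$. The constant is at most $(2/(a'\sin8\pi\delta))^{n/2}$, and the rate is
\[
b_{a'}(t-t_0)\ge\frac{a'}{1+24\pi\delta}\ge\frac{a}{(1+24\pi\delta)^2}\ge\tanh(\alpha). \qedhere
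\]
\end{proof}

\end{document}
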